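\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\bf R}}
\newcommand{\Bb}{{\bf B}}
\newcommand{\Ag}{{\cal A}}
\newcommand{\Fg}{{\cal F}}
\newcommand{\Hg}{{\cal H}}
\newcommand{\Ng}{{\cal N}}
\newcommand{\Sg}{{\cal S}}
\newcommand{\Wg}{{\cal W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ax}{\langle x\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\pa}{\partial}

\title{A short proof of the $L^p$ boundedness of wave operators for
Schr\"odinger operators in five and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

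Let $H_0=-\Delta$ and $H=H_0+V$ in $L^2(\R^m)$, $m\ge5$. We write
$\ax=(1+|x|^2)^{1/2}$ and $m_\ast=\frac{m-1}{m-2}$, and $\Fg$ denotes the
Fourier transform. The potential is always assumed to be real and to satisfy
\begin{equation}\label{cond}
\Fg(\ax^{2\sigma}V)\in L^{m_\ast},\quad |V(x)|\le C\ax^{-\delta}
\quad\mbox{for some }\sigma>1/m_\ast,\ \delta>m.
\end{equation}
The wave operators $W_\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ then exist
as strong limits. They are isometries onto the absolutely continuous subspace
of $H$, and $HW_\pm=W_\pm H_0$. The operator $H$ is of {\it exceptional type}
if $H\phi=0$ has a solution $\phi\ne0$ with $|\phi(x)|\le C\ax^{2-m}$, and of
{\it generic type} if it has none.

Finco and Yajima \cite[Theorem 1.1]{FY} proved that $W_\pm$ are bounded in
Lebesgue and Sobolev spaces when $m\ge6$ is even. We give a short proof of
their theorem in the following form.

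\begin{theorem}\label{main}
Let $m\ge5$, let $V$ satisfy \eqref{cond} and let $\ell\ge0$ be an integer.

\noindent{\rm(1)} Let $H$ be of generic type. Then, for $1\le p\le\infty$,
\begin{equation}\label{bound}
\|W_\pm u\|_p\le C_p\|u\|_p,\qquad u\in L^2\cap L^p.
\end{equation}
If $\pa^\alpha V$ is bounded for $|\alpha|\le\ell$, then $W_\pm$ are bounded
in $W^{k,p}$ for $0\le k\le\ell+2$ and $1<p<\infty$. If $\pa^\alpha V$
satisfies \eqref{cond} for $|\alpha|\le\ell$, they are also bounded in
$W^{k,1}$ for $0\le k\le\ell+2$ and in $W^{k,\infty}$ for $0\le k\le\ell+1$.

\noindent{\rm(2)} Let $H$ be of exceptional type. Then \eqref{bound} holds
for $1\le p<m/2$. If $\pa^\alpha V$ is bounded for $|\alpha|\le\ell$, then
$W_\pm$ are bounded in $W^{k,p}$ for $0\le k\le\ell+2$ and $1<p<m/2$.
\end{theorem}

\begin{remark}
In \cite{FY}, part (1) requires $\delta>m+2$. Part (2) requires $\delta>m+3$
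($\delta>m+4$ if $m=6$) and is stated for $\frac m{m-2}<p<\frac m2$. Odd
dimensions are treated in \cite{Y-odd}. The range $1\le p<m/2$ is due to
Goldberg and Green \cite{GG}, under stronger decay than \eqref{cond}. It
cannot be enlarged in general (\cite{Y-rem}, \cite{CMY}).
\end{remark}

\begin{remark}\label{reading}
The sentence on $p=1,\infty$ in the arXiv version of \cite[Theorem 1.1]{FY}
can be read as covering all $k\le\ell+2$. Under that reading it fails for
$p=\infty$, $k=\ell+2$: Subsection 5.3 gives a counterexample with $\ell=0$.
Theorem \ref{main} contains all the other cases.
\end{remark}

\begin{remark}
The simplest earlier proofs that we know are those of Erdo\u gan and Green
\cite{EG} for the generic case and of Erdo\u gan, Green and LaMaster
\cite{EGL} for the exceptional case. As in \cite{FY}, the wave operator is
split there into Born terms, a high energy remainder and a low energy
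remainder. These papers simplify the last part and rely on earlier work for
the other two. The remainders are estimated through their integral kernels,
using Bessel function asymptotics and about $m/2$ derivatives of the resolvent
in the spectral parameter. The proof below covers all energies and needs no
such kernel estimates or derivatives. The parity of $m$ plays no role.
\end{remark}

\begin{remark}
Several ideas are borrowed. The formula with reflections in Section 2, and its
estimate by the Hausdorff--Young inequality with exponent $m_\ast$, come from
Yajima's treatment of the Born terms \cite{Y-d3}. Replacing the Born series by
Wiener's lemma is due, for $m=3$, to Beceanu \cite{B} and Beceanu and Schlag
\cite{BS}; a higher dimensional version is anticipated in \cite{S}. Our
inversion argument follows the scheme of Beceanu and Goldberg \cite{BG}. What
we add is the observation that \eqref{cond} defines a space in which this
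scheme closes after a single estimate, and the a priori argument of Section 4.
The latter uses Friedrichs' commutator equation \cite{F} and the nondegeneracy
at zero energy that underlies Jensen's expansions \cite{J}. Section 5 adapts
the arguments of \cite[Section 7]{FY} and \cite{Y-d3}.
\end{remark}

Since $e^{-itH}P_{\rm ac}=W_\pm e^{-itH_0}W_\pm^\ast$, the theorem yields
$\|e^{-itH}P_{\rm ac}u\|_p\le C|t|^{-m(\frac12-\frac1p)}\|u\|_{p'}$ for
$2\le p\le\infty$ in the generic case and for $2\le p<m/2$ in the exceptional
case.

Complex conjugation interchanges $W_+$ and $W_-$, so we consider only
$W=W_-$. Put $\Hg_\gamma=\ax^{-\gamma}L^2$ and $e_\xi(x)=e^{ix\xi}$. From
scattering theory we take the following classical facts (\cite{Ag}, \cite{J},
\cite{Ka}, \cite{Ku}). For $\lambda\ge0$ the limit
$G_0(\lambda)=\lim_{\nu\downarrow0}(H_0-\lambda^2-i\nu)^{-1}$ exists in
$\Bb(\Hg_2,\Hg_{-2})$, and $G_0(0)=H_0^{-1}$ is the Newton potential. For
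$\lambda>0$ the operator $1+VG_0(\lambda)$ is invertible in $\Hg_2$. Finally,
for $\hat u\in C_0^\infty(\R^m\setminus\{0\})$,
\begin{equation}\label{stat}
Wu=u-(2\pi)^{-\frac m2}\int_{\R^m}
G_0(|\xi|)(1+VG_0(|\xi|))^{-1}(Ve_\xi)\,\hat u(\xi)\,d\xi .
\end{equation}
We remove the plane wave from this formula by setting
\begin{equation}\label{defT}
g_\xi=e_{-\xi}G_0(|\xi|)e_\xi,\qquad T(\xi)=Vg_\xi,\qquad
F(\xi)=(1+T(\xi))^{-1}V.
\end{equation}

The paper is arranged as follows. In Section 2 we show that $T$ lies in a
Wiener algebra of operators on a Banach space $X$. We also show that $W$ is
bounded in every $L^p$ once $F$ is the Fourier transform of an $X$-valued
integrable function plus a constant. In Section 3 we invert $1+T$ in this
algebra. This settles the generic case, and the exceptional case away from
$\xi=0$. The dyadic pieces near $\xi=0$ are then known to be bounded, and in
Section 4 we estimate their norms from the relation $HW=WH_0$. Section 5 deals
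with Sobolev spaces.

We use the unitary Fourier transform $\hat u=\Fg u$ and write $D=-i\nabla$.
The unit sphere is $\Sigma$, the Schwartz space is $\Sg$, and
$\la u,v\ra=\int\bar uv\,dx$. We fix a real radial $\chi\in C_0^\infty(\R^m)$
with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. The convolution
kernel of $\chi(D)$ is denoted by $\check\chi$.

\section{Preliminaries}

\subsection{Free resolvent}

Write $q=m_\ast$, so that $q'=m-1$ and $(m-2)q=m-1$. For $s\ge0$ let $X^s$ be
the space with norm
\[
\|f\|_{X^s}=\|\Fg(\ax^sf)\|_q.
\]
Its Fourier image is a Bessel potential space. Hence $C_0^\infty$ is dense in
$X^s$, $\Fg X^1=W^{1,q}$, and $X^s=[X^0,X^1]_s$ for $0<s<1$ (\cite{BL}).
Multiplication by $e_\xi$ is an isometry of $X^s$, and multiplication by a
function $b$ has norm at most $C\|\hat b\|_1$. Since $\Fg\ax^{-\theta}\in L^1$
for $\theta>0$, the spaces decrease as $s$ increases. They are contained in
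$L^{m-1}$ by the Hausdorff--Young inequality.

Condition \eqref{cond} says that $V\in X^{2\sigma}$. After decreasing $\sigma$
if necessary, we fix $s$ and $\ep>0$ with
\[
1/q+\ep<s<\sigma<1,\qquad\mbox{and put}\quad X=X^\sigma.
\]
For $f\in\Sg$, $t\in\R$ and $\w\in\Sigma$ define
\[
K_f(t,\w)=i(2\pi)^{-\frac m2}\int_0^\infty e^{-irt}\hat f(r\w)r^{m-2}\,dr.
\]

\begin{lemma}
For $f\in\Sg$ and $\xi\in\R^m$,
\begin{equation}\label{g}
g_\xi f(x)=\int_\Sigma\int_0^\infty e^{-2it\xi\w}K_f(t-x\w,\w)\,dt\,d\w.
\end{equation}
\end{lemma}

\begin{proof}
The operator $e_{-\xi}(H_0-|\xi|^2-i\nu)^{-1}e_\xi$ is the Fourier multiplier
whose symbol at $\eta=r\w$ is
\[
\frac1{r^2+2r\xi\w-i\nu}=\frac ir\int_0^\infty e^{-it(r+2\xi\w)-\nu t/r}\,dt.
\]
This gives \eqref{g} with an extra factor $e^{-\nu t/r}$ in the integral
defining $K_f$. We have $|\pa_r^je^{-\nu t/r}|\le C_jr^{-j}$ uniformly in
$\nu t\ge0$. Two integrations by parts in $r$ therefore bound that integral by
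$C\la t-x\w\ra^{-2}$, and we may let $\nu\downarrow0$.
\end{proof}

The next lemma is the basic estimate of the paper.

\begin{lemma}\label{key}
For $f,V\in\Sg$,
\begin{gather}
\|K_f\|_{L^1(\R\times\Sigma)}\le C\|f\|_{X^s},\label{key1}\\
\int_\Sigma\int_\R\la t\ra^\ep\,\|V(x)K_f(t-x\w,\w)\|_X\,dt\,d\w
\le C\|V\|_{X^{2\sigma}}\|f\|_{X^s}.\label{key2}
\end{gather}
\end{lemma}

\begin{proof}
Let $v=\ax^\sigma V$, so that $\|v\|_{X^s}\le C\|V\|_{X^{2\sigma}}$. Up to a
constant factor, the Fourier transform in $x$ of $v(x)K_f(t-x\w,\w)$ is
\[
B(t,\w,\eta)=\int_0^\infty e^{-irt}\hat v(\eta-r\w)\hat f(r\w)r^{m-2}\,dr.
\]
The Hausdorff--Young inequality on the line gives
\[
\|B(\cdot,\w,\eta)\|_{q'}^q\le
C\int_0^\infty|\hat v(\eta-r\w)|^q|\hat f(r\w)|^qr^{m-1}\,dr.
\]
Integrate in $(\w,\eta)$ and use Minkowski's inequality, noting that
$q\le q'$. The result is the case $j=0$ of
\begin{equation}\label{interp}
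\|\la t\ra^jB\|_{L^{q'}(\R;\,L^q(\Sigma\times\R^m))}
\le C\|v\|_{X^j}\|f\|_{X^j}.
\end{equation}
Integration by parts in $r$ writes $tB$ as three integrals of the same form.
In them $\hat v$ is differentiated, or $\hat f$ is differentiated, or
$\hat f$ is divided by $r$. Hardy's inequality
$\||\eta|^{-1}\hat f\|_q\le C\|\nabla\hat f\|_q$ holds because $q<m$, so
\eqref{interp} is true for $j=1$. By bilinear complex interpolation
(\cite[Theorem 4.4.1]{BL}) it is true for $j=s$. Since
$\la t\ra^{\ep-s}\in L^q(\R)$, H\"older's inequality in $t$ and $\w$ now gives
\eqref{key2}. The same proof without $\hat v$ and $\eta$ gives \eqref{key1}.
\end{proof}

By density, $K_f$, the formula \eqref{g} and Lemma \ref{key} extend to
$f\in X^s$ and $V\in X^{2\sigma}$. In particular $g_\xi f(x)$ is continuous in
$(x,\xi)$ and
\begin{equation}\label{sup}
\|g_\xi f\|_\infty\le C\|f\|_X.
\end{equation}
On $X\cap\Hg_2$ the extension agrees with \eqref{defT}, because
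$\chi(x/n)\chi(D/n)f\to f$ in both spaces.

\subsection{A Wiener algebra}

Let $\mu$ be Lebesgue measure on $\R^m$ plus a unit mass at the origin. For
$\tau\in\{0,\ep\}$ let $\Wg_\tau$ be the Banach space of $X$-valued functions
\begin{equation}\label{wiener}
G(\xi)=\int e^{-iy\xi}f_y\,d\mu(y),\qquad
\|G\|_{\Wg_\tau}=\int(1+|y|)^\tau\|f_y\|_X\,d\mu(y)<\infty.
\end{equation}
The mass at the origin accounts for the constant functions. Let
$\Ag_\tau=\Bb(X,\Wg_\tau)$. We regard its elements as $\Bb(X)$-valued
functions $A(\xi)$, and then $\|A(\xi)\|\le\|A\|_{\Ag_\tau}$. Pointwise
products satisfy
\[
\|AG\|_{\Wg_\tau}\le\|A\|_{\Ag_\tau}\|G\|_{\Wg_\tau}.
\]
This follows from Young's inequality when $y\mapsto f_y$ is a simple function,
and in general by density. Thus $\Ag_\tau$ is a Banach algebra with unit. It
contains the constant operators and the scalar functions in $C_0^\infty$. We
omit the index $\tau=0$.

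Taking $y=2t\w$ in \eqref{g} and using \eqref{key2}, we obtain
\begin{equation}\label{Tin}
\|Vg_\xi f\|_{\Wg_\ep}\le C\|V\|_{X^{2\sigma}}\|f\|_{X^s}.
\qquad\mbox{In particular } T\in\Ag_\ep.
\end{equation}

For $G\in\Wg$ and $u,\hat u\in L^1$ we set
\begin{equation}\label{Om}
\Omega[G]u(x)=(2\pi)^{-\frac m2}\int
e^{ix\xi}(g_\xi G(\xi))(x)\,\hat u(\xi)\,d\xi.
\end{equation}

\begin{lemma}\label{Omega}
For $1\le p\le\infty$ we have $\|\Omega[G]u\|_p\le C\|G\|_\Wg\|u\|_p$.
\end{lemma}

\begin{proof}
Insert \eqref{g} and \eqref{wiener} in \eqref{Om}, integrate in $\xi$, and
replace $t$ by $t+x\w$. With the reflection $x_\w=x-2(x\w)\w$, the result is
\begin{equation}\label{struct}
\Omega[G]u(x)=\int\!\int_\Sigma\int_{-x\w}^\infty
K_{f_y}(t,\w)\,u(x_\w-2t\w-y)\,dt\,d\w\,d\mu(y).
\end{equation}
Enlarge the range of $t$ to $\R$ after taking absolute values. The map
$x\mapsto x_\w-2t\w-y$ preserves measure, so Minkowski's inequality and
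\eqref{key1} prove the lemma.
\end{proof}

We use \eqref{struct} to define $\Omega[G]$ on every $L^p$.

\section{Inversion of $1+T$, generic case}

\begin{proposition}\label{inv}
{\rm(1)} If $H$ is of generic type, then $(1+T)^{-1}\in\Ag$.

\noindent{\rm(2)} For $H$ of either type and any $r>0$,
$(1-\chi(\xi/r))(1+T)^{-1}\in\Ag$.
\end{proposition}

We need two lemmas.

\begin{lemma}\label{approx}
The element $T$ is a limit in $\Ag$ of elements $T_0\in\Ag_\ep$ such that each
$T_0(\xi)$ is compact in $X$ and
$\|T_0(\xi)\|\le C(T_0)\la\xi\ra^{-1/(m+2)}$.
\end{lemma}

\begin{proof}
Take $T_0(\xi)=V_0g_\xi\chi_R$, where $V_0\in C_0^\infty$ and
$\chi_R(x)=\chi(x/R)$. By \eqref{Tin}, $T_0\in\Ag_\ep$ and
\[
\|T-T_0\|_\Ag\le C\|V\|_{X^{2\sigma}}\|\Fg((1-\chi_R)\ax^{s-\sigma})\|_1
+C\|V-V_0\|_{X^{2\sigma}}.
\]
The first term tends to $0$ as $R\to\infty$, because
$\Fg\ax^{s-\sigma}\in L^1$. The second is small for suitable $V_0$.

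Up to conjugation by the isometry $e_\xi$, the operator $T_0(\xi)$ is
\[
V_0G_0(\lambda)\chi_R=i\int_0^\infty e^{it\lambda^2}E(t)\,dt,\qquad
E(t)=V_0e^{-itH_0}\chi_R,\quad\lambda=|\xi|.
\]
Since $e^{-itH_0}$ is an isometry of $X^0$ and $V_0$ maps $X^0$ into $X$, we
have $\|E(t)\|\le C$ in $\Bb(X)$. For $t>0$ the kernel
$V_0(x)(4\pi it)^{-m/2}e^{i|x-y|^2/4t}\chi_R(y)$ of $E(t)$ belongs to
$C_0^\infty$. On functions supported in a fixed ball, the norm of $X$ is
dominated by the $C^{m+1}$ norm. Hence $E(t)$ is compact, and differentiating
the kernel gives
\[
\|E(t)\|+\|E'(t)\|\le Ct^{-m/2}(1+t^{-1})^{m+3}.
\]
The integral thus converges in norm, uniformly in $\lambda$, and is compact.
For $\lambda\ge1$, split it at $t_0\le1$ and integrate by parts once on
$(t_0,\infty)$. Its norm is then at most $C(t_0+\lambda^{-2}t_0^{-2m-3})$. We
choose $t_0=\lambda^{-1/(m+2)}$.
\end{proof}

\begin{lemma}\label{point}
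The operator $1+T(\xi)$ is invertible in $X$ for $\xi\ne0$, and also for
$\xi=0$ if $H$ is of generic type. For $\xi\ne0$ we have
$e_\xi F(\xi)=(1+VG_0(|\xi|))^{-1}(Ve_\xi)$.
\end{lemma}

\begin{proof}
By Lemma \ref{approx}, $T(\xi)$ is compact, so injectivity suffices. Let
$f\in X$ and $f+T(\xi)f=0$. Then $|f|\le C|V|$ by \eqref{sup}. Hence
$e_\xi f\in\Hg_2$ and $(1+VG_0(|\xi|))e_\xi f=0$, which forces $f=0$ if
$\xi\ne0$. If $\xi=0$, then $\phi=H_0^{-1}f$ solves $H\phi=0$, and
$|\phi|\le C\ax^{2-m}$ because $\delta>m$. So $f=0$ in the generic case. In
the same way $e_\xi F(\xi)$ belongs to $\Hg_2$, and this gives the last
statement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inv}]
We show that $(1+T)^{-1}$ agrees with an element of $\Ag$ near each point
$\xi_0$ where $1+T(\xi_0)$ is invertible, and likewise outside some ball. Both
statements then follow from Lemma \ref{point} and a finite smooth partition of
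unity.

\medskip\noindent{\bf(1) Near $\xi_0$.} Let
$A(\xi)=\chi((\xi-\xi_0)/\rho)(T(\xi)-T(\xi_0))$. The scalar function
$\chi((\xi-\xi_0)/\rho)(e^{-iy\xi}-e^{-iy\xi_0})$ has norm in $\Ag$ equal to
\[
\|\check\chi(\cdot-\rho y)-\check\chi\|_1\le C(\rho|y|)^\ep.
\]
Hence $\|A\|_\Ag\le C\rho^\ep\|T\|_{\Ag_\ep}$. For small $\rho$ the element
$1+T(\xi_0)+A$ is therefore invertible in $\Ag$. It equals $1+T(\xi)$ for
$|\xi-\xi_0|\le\rho$.

\medskip\noindent{\bf(2) Near infinity.} Let $n=(m+1)(m+2)$ and
$\zeta_L(\xi)=1-\chi(\xi/L)$. The $\zeta_L$, $L\ge1$, are bounded in
$\Ag_\ep$. By Lemma \ref{approx} we can fix $T_0$ with
$\|\zeta_L(T^n-T_0^n)\|_\Ag\le1/4$ for all $L\ge1$. For $\|f\|_X\le1$ we have
$\|\zeta_LT_0^nf\|_X\le C\la\xi\ra^{-m-1}$, and this function vanishes for
$|\xi|\le L$. So $\zeta_LT_0^nf=\int e^{-iy\xi}f_y\,dy$ with
$\|f_y\|_X\le C/L$, by Fourier inversion. Also
$\int|y|^\ep\|f_y\|_X\,dy\le C$, since $T_0^n\in\Ag_\ep$. Splitting
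$\int\|f_y\|_X\,dy$ at $|y|=M$, we find
\[
\|\zeta_LT_0^n\|_\Ag\le C(M^mL^{-1}+M^{-\ep}).
\]
Take first $M$ and then $L$ large. Then $\|\zeta_LT^n\|_\Ag\le1/2$, and
\[
(1-\zeta_L(-T)^n)^{-1}\sum_{j=0}^{n-1}(-T)^j
\]
is an element of $\Ag$ which equals $(1+T)^{-1}$ for $|\xi|\ge2L$.
\end{proof}

Let $\zeta=1$ in the generic case and $\zeta(\xi)=1-\chi(\xi/r)$ in the
exceptional case. Proposition \ref{inv} gives $\zeta F\in\Wg$. By
\eqref{stat} and Lemma \ref{point},
\begin{equation}\label{W}
W\zeta(D)=\zeta(D)-\Omega[\zeta F]
\end{equation}
on a dense subspace of $L^2$, and hence on $L^2$. Lemma \ref{Omega} shows that
$W\zeta(D)$ is bounded in $L^p$ for $1\le p\le\infty$. This proves
\eqref{bound} in the generic case.

\section{Low energy estimate, exceptional case}

Let $\Phi(\xi)=\chi(\xi)-\chi(2\xi)$ and
$\tilde\Phi(\xi)=\chi(\xi/2)-\chi(4\xi)$, so that $\Phi\tilde\Phi=\Phi$. For
$0<r\le1$ put
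\[
U=W\Phi(D/r),\qquad Z=\Phi(D/r)-U,\qquad a=\|U\|_{\infty\to\infty}.
\]
Norms $\|\cdot\|_{p_1\to p_2}$ of operators containing $U$ or $Z$ are taken
over $u\in\Sg$, and all constants are independent of $r$. By Section 3,
{\it $a$ and $\|Z\|_{p\to p}$ are finite}.

\begin{proposition}\label{low}
There is $r_0>0$ such that, for $0<r\le r_0$,
\[
\|Z\|_{1\to1}\le Cr^{m-4},\qquad
\|Z\|_{p\to p}\le C_pr^{\frac mp-2}\quad\mbox{if }p>\tfrac m{m-2}.
\]
\end{proposition}

The sum of the operators $Z$ over $r=2^{-j}r_0$, $j\ge0$, converges strongly
in $L^2$ to $(1-W)\chi(D/r_0)$. By the proposition it converges in
$\Bb(L^p)$ for $p=1$ and for $\frac m{m-2}<p<\frac m2$. Together with
\eqref{W} and interpolation, this proves \eqref{bound} for $1\le p<m/2$.

To prove the proposition, we first estimate $Z$ in terms of $a$ and then
estimate $a$. Let $\psi=\chi(D/\kappa)$, where $\kappa\ge2r$.

\begin{lemma}\label{shell}
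For $1\le p\le\infty$ we have $\|\psi Z\|_{p\to p}\le C\kappa^{m-2}a$.
\end{lemma}

\begin{proof}
Let $\varphi(\cdot,\xi)=e_\xi(1-g_\xi F(\xi))$ and
$b_z(\xi)=\varphi(z,\xi)\Phi(\xi/r)$. By \eqref{W},
$b_z(D)u(x)=(Uu(\cdot+x))(z)$. So $b_z(D)$ is convolution with a measure of
total variation at most $a$, and $\|b_z(D)\|_{p\to p}\le a$ for every $z$.
Since $e_\xi F(\xi)=V\varphi(\cdot,\xi)$, we have
\[
Zu=(2\pi)^{-\frac m2}\int G_0(|\xi|)(Vb_{\bullet}(\xi))\,\hat u(\xi)\,d\xi,
\]
where $b_\bullet(\xi)$ is the function $z\mapsto b_z(\xi)$. The operator
$\psi G_0(\lambda)$ is convolution with $G_0(\lambda)\check\chi_\kappa$, where
$\check\chi_\kappa(x)=\kappa^m\check\chi(\kappa x)$. Therefore
\begin{gather*}
\psi Zu(x)=\int V(z)\,(\Omega_\kappa b_z(D)u)(x-z)\,dz,\\
\Omega_\kappa u=(2\pi)^{-\frac m2}\int
(G_0(|\xi|)\check\chi_\kappa)\,\chi(\xi/\kappa)\hat u(\xi)\,d\xi.
\end{gather*}
Here $\Omega_1=\Omega[G]$ with $G(\xi)=\chi(\xi)e_{-\xi}\check\chi$. This is
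an $X$-valued $C_0^\infty$ function, so $G\in\Wg$ and $\Omega_1$ is bounded in
$L^p$. By scaling,
$\Omega_\kappa u(x)=\kappa^{m-2}(\Omega_1u(\cdot/\kappa))(\kappa x)$. The
lemma follows because $V\in L^1$.
\end{proof}

For $j\ge1$ and $\theta>0$, a dyadic decomposition shows that
$(1-\chi)^j|\xi|^{-\theta}\in\Fg L^1$. Hence
\begin{equation}\label{mult}
\|(1-\psi)^j|D|^{-\theta}\|_{p\to p}\le C\kappa^{-\theta}.
\end{equation}
Set $S=(1-\psi)H_0^{-1}$ and $\Lambda=H_0\tilde\Phi(D/r)$. Their norms in
$L^p$ are at most $C\kappa^{-2}$ and $Cr^2$. We now fix $\kappa=Lr$, with a
constant $L\ge2$ so large that the product of these bounds is at most $1/2$.
Then
\begin{equation}\label{absorb}
Y=B+SY\Lambda\ \mbox{ and }\ \|Y\|_{p\to p}<\infty
\quad\mbox{imply}\quad\|Y\|_{p\to p}\le2\|B\|_{p\to p}.
\end{equation}
Put $N_j=H_0^{-j}V$ for $j=1,2$. These operators are bounded in $L^\infty$,
since $m\ge5$ and $V\in L^1\cap L^\infty$. Moreover
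\begin{equation}\label{N1}
\ax^{m-2}|N_1f(x)|+|\nabla N_1f(x)|\le C\|f\|_\infty.
\end{equation}

\begin{lemma}\label{gain}
We have $\|Z\|_{1\to1}\le Cr^{m-2}a$, and $\|Z\|_{p\to p}\le C_pr^{m/p}a$ for
$p>\frac m{m-2}$. Furthermore,
\begin{equation}\label{exp}
Z=N_1U+N_2U\Lambda+R,\qquad\|R\|_{\infty\to\infty}\le Cr^{5/2}a.
\end{equation}
\end{lemma}

\begin{proof}
The relation $HU=UH_0$ reads $H_0Z=VU+Z\Lambda$. Applying $S$ gives
\begin{equation}\label{eqZ}
Z=\psi Z+SVU+SZ\Lambda.
\end{equation}
Since $U=U\tilde\Phi(D/r)$, we have $\|U\|_{p\to\infty}\le Cr^{m/p}a$. Also
$\|SV\|_{\infty\to1}\le Cr^{-2}$ by \eqref{mult}, and
$\|SV\|_{\infty\to p}\le C_p$ for $p>\frac m{m-2}$ by \eqref{N1}. The first
two bounds now follow from \eqref{absorb} and Lemma \ref{shell}.

By \eqref{eqZ}, the operator $Y=Z-SVU-S^2VU\Lambda$ satisfies
\[
Y=\psi Z+S^3VU\Lambda^2+SY\Lambda.
\]
The Riesz potential $|D|^{-9/2}$ maps $L^1\cap L^\infty$ into $L^\infty$,
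because $9/2<m$. So \eqref{mult} with $\theta=3/2$ gives
$\|S^3V\|_{\infty\to\infty}\le Cr^{-3/2}$. By \eqref{absorb},
$\|Y\|_{\infty\to\infty}\le C(r^{m-2}+r^{5/2})a$. Finally, for $j=1,2$ the
symbol of $S^j-H_0^{-j}$ has $L^1$ norm $Cr^{m-2j}$, whence
$\|S^jV-N_j\|_{\infty\to\infty}\le Cr^{m-2j}$. This proves \eqref{exp}.
\end{proof}

Proposition \ref{low} follows from Lemma \ref{gain} and the next lemma.

\begin{lemma}
For small $r$ we have $a\le Cr^{-2}$.
\end{lemma}

\begin{proof}
By \eqref{N1}, $N_1$ is compact in $L^\infty$, and the kernel $\Ng$ of $1+N_1$
lies in $L^2$. Let $\phi_1,\dots,\phi_d$ be a basis of $\Ng$. For
$\phi\in\Ng$ and $f\in L^\infty$,
\begin{equation}\label{orth}
\la V\phi,(1+N_1)f\ra=0,\qquad
\la V\phi,N_2\phi\ra=\|N_1\phi\|_2^2=\|\phi\|_2^2.
\end{equation}
By the second identity, the map
$f\mapsto((1+N_1)f,(\la V\phi_j,N_2f\ra)_j)$ is injective. It is a compact
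perturbation of $f\mapsto(f,0)$, so it is bounded below:
\begin{equation}\label{fred}
\|f\|_\infty\le C\|(1+N_1)f\|_\infty+C\sum_j|\la V\phi_j,N_2f\ra|.
\end{equation}
Now rewrite \eqref{exp} as
\[
(1+N_1)U=\Phi(D/r)-N_2U\Lambda-R.
\]
This shows that $\|(1+N_1)U\|_{\infty\to\infty}\le C(1+r^2a)$. Pairing the
same equation with $V\phi_j$ and using \eqref{orth}, we obtain
\[
|\la V\phi_j,N_2U\Lambda u\ra|\le C(1+r^{5/2}a)\|u\|_\infty.
\]
Replace $u$ by $\Lambda'u$, where $\Lambda'=H_0^{-1}\tilde\Phi(D/r)$. Since
$U\Lambda\Lambda'=U$ and $\|\Lambda'\|_{\infty\to\infty}\le Cr^{-2}$, we get
\[
|\la V\phi_j,N_2Uu\ra|\le C(r^{-2}+r^{1/2}a)\|u\|_\infty.
\]
Thus \eqref{fred} with $f=Uu$ yields $a\le C(r^{-2}+r^{1/2}a)$. As $a$ is
finite, the last term can be absorbed when $r$ is small.
\end{proof}

\section{Completion of proof of Theorem}

\subsection{The case $1<p<\infty$}

Suppose that $W$ is bounded in $L^p$ and that $V\in W^{\ell,\infty}$. For
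$u\in\Sg$, the intertwining relation gives
\[
Wu=(1+H_0)^{-1}\bigl(W(1+H_0)u-VWu\bigr).
\]
The operator $(1+H_0)^{-1}$ maps $W^{k,p}$ into $W^{k+2,p}$. So if $W$ is
bounded in $W^{k,p}$ and $k\le\ell$, it is bounded in $W^{k+2,p}$. The case
$k=0$ gives $W^{2,p}$, interpolation gives $W^{1,p}$, and induction gives all
$k\le\ell+2$.

\subsection{The cases $p=1$ and $p=\infty$}

Let $H$ be of generic type and let $\pa^\alpha V$ satisfy \eqref{cond} for
$|\alpha|\le\ell$, with a common $\sigma$ and $\delta$. It suffices to prove
the estimates for $u\in\Sg$. For $p=\infty$ they then extend by bounded
pointwise approximation in \eqref{struct}.

The map $h\mapsto V_h=V(\cdot+h)$ is of class $C^\ell$ in $X^{2\sigma}$. By
\eqref{Tin} and Proposition \ref{inv}, the map
$h\mapsto(1+V_hg_\xi)^{-1}V_h$ is of class $C^\ell$ in $\Wg$ near $h=0$. Its
value is the translate of $F$ in $x$, because $g_\xi$ commutes with
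translations. Hence $\pa_x^\alpha F\in\Wg$ for $|\alpha|\le\ell$, and
\eqref{Om} gives
\[
\pa^\alpha Wu=\pa^\alpha u-\sum_{\beta\le\alpha}\binom\alpha\beta
\Omega[\pa_x^\beta F]\,\pa^{\alpha-\beta}u.
\]
By Lemma \ref{Omega} this settles $k\le\ell$. It remains to show that
$\Omega[G]$, for $G=\pa_x^\beta F$ with $|\beta|\le\ell$, is bounded in
$W^{1,1}$, $W^{2,1}$ and $W^{1,\infty}$.

Let $P_{ij}$ be the Fourier multiplier with symbol
$\delta_{ij}-2\eta_i\eta_j/|\eta|^2$. It is bounded in $X^0$, in $X^1$ by
Hardy's inequality, and hence in $X$. We have
$K_{P_{ij}f}=(\delta_{ij}-2\w_i\w_j)K_f$ and
$\int_\Sigma\w_iK_f(-x\w,\w)\,d\w=\pa_iH_0^{-1}f(x)$. Differentiating
\eqref{struct} for a constant $G=f\in\Sg$ therefore gives
\begin{equation}\label{diff}
\pa_i\Omega[f]u=\sum_j\Omega[P_{ij}f]\,\pa_ju+(\pa_iH_0^{-1}f)\,u.
\end{equation}
By the Hausdorff--Young and Sobolev inequalities,
\[
\|\nabla^2H_0^{-1}f\|_{m-1}+\|\nabla H_0^{-1}f\|_{m(m-1)}\le C\|f\|_X,
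\]
so \eqref{diff} extends to all $f\in X$. Multiplication by a function in
$L^{m(m-1)}$ maps $W^{1,1}$ into $L^1$, since $m(m-1)\ge m$. Multiplication by
a function in $L^{m-1}$ maps $W^{2,1}$ into $L^1$, since $m-1\ge m/2$.
Applying \eqref{diff} once or twice, we see that $\Omega[f]$ has norm at most
$C\|f\|_X$ in $W^{1,1}$ and in $W^{2,1}$. For $G$ as in \eqref{wiener} we have
$\Omega[G]u=\int\Omega[f_y]u(\cdot-y)\,d\mu(y)$, which finishes the case
$p=1$.

For $p=\infty$ we must bound the contribution of the last term of
\eqref{diff}. It is at most
\[
C\|u\|_\infty\int|x-z|^{1-m}\,w(z)\,dz,\qquad w(z)=\int|f_y(z)|\,d\mu(y).
\]
For almost every $z$, $w(z)$ is the total variation of the measure whose
Fourier transform is $\xi\mapsto G(\xi)(z)$. Since $F=V-Vg_\xi F$,
\[
G=\pa^\beta V-\sum_{\gamma\le\beta}\binom\beta\gamma
(\pa^{\beta-\gamma}V)\,g_\xi\pa_x^\gamma F.
\]
By \eqref{g} and \eqref{key1}, the function
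$\xi\mapsto(g_\xi\pa_x^\gamma F(\xi))(z)$ is the Fourier transform of a
measure of total variation at most $C\|\pa_x^\gamma F\|_\Wg$. Hence
$w(z)\le C\la z\ra^{-\delta}$, and the contribution is at most
$C\|u\|_\infty$. Theorem \ref{main} is proved.

\subsection{A counterexample in $W^{2,\infty}$}

We justify Remark \ref{reading}. Let $h(x)=\chi(x)x_1x_2\log|x|$ and
$V=c\Delta h$, with $c>0$ small. The potential has compact support, is smooth
for $x\ne0$, and equals $c(m+2)x_1x_2/|x|^2$ near $0$. So
$\Fg(\ax^{2\sigma}V)=O(\la\xi\ra^{-m})$, and \eqref{cond} holds for every
$\delta$.

For small $c$ the operator $H$ is of generic type and $\|F\|_\Wg=O(c)$. Hence
$v=Wu$ satisfies $v(0)\ne0$ for some $u\in\Sg$. By Theorem \ref{main}, $v$ and
$W\Delta u$ are Lipschitz continuous. Since $|\nabla V|\le C/|x|$, so is
\[
\Delta(v-cv(0)h)=V(v-v(0))+W\Delta u.
\]
Thus $v-cv(0)h\in C^2$ by Schauder's theorem. But
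$\pa_1\pa_2h=\log|x|+O(1)$ near $0$, so $Wu\notin W^{2,\infty}$.

\begin{thebibliography}{99}
\bibitem{Ag} S. Agmon, Spectral properties of Schr\"odinger operators and
scattering theory, Ann. Scuola Norm. Sup. Pisa (4) {\bf 2} (1975), 151--218.
\bibitem{B} M. Beceanu, Structure of wave operators for a scaling-critical
class of potentials, Amer. J. Math. {\bf 136} (2014), 255--308.
\bibitem{BG} M. Beceanu and M. Goldberg, Schr\"odinger dispersive estimates
for a scaling-critical class of potentials, Comm. Math. Phys. {\bf 314}
(2012), 471--481.
\bibitem{BS} M. Beceanu and W. Schlag, Structure formulas for wave operators,
Amer. J. Math. {\bf 142} (2020), 751--807.
\bibitem{BL} J. Bergh and J. L\"ofstr\"om, {\it Interpolation spaces},
Springer, 1976.
\bibitem{CMY} H. Cheng, C. Miao and X. Yao, Endpoint mapping properties of
wave operators for Schr\"odinger operators in dimensions $n\ge3$,
arXiv:2610.00869.
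\bibitem{EG} M. B. Erdo\u gan and W. R. Green, A note on endpoint
$L^p$-continuity of wave operators for classical and higher order
Schr\"odinger operators, arXiv:2207.14264.
\bibitem{EGL} M. B. Erdo\u gan, W. R. Green and K. LaMaster, $L^p$-continuity
of wave operators for higher order Schr\"odinger operators with threshold
eigenvalues in high dimensions, Discrete Contin. Dyn. Syst. {\bf 45} (2025);
arXiv:2407.07069.
\bibitem{FY} D. Finco and K. Yajima, The $L^p$ boundedness of wave operators
for Schr\"odinger operators with threshold singularities II. Even dimensional
case, J. Math. Sci. Univ. Tokyo {\bf 13} (2006), 277--346. Numbering refers to
arXiv:math-ph/0605036.
\bibitem{F} K. O. Friedrichs, {\it Perturbation of spectra in Hilbert space},
Amer. Math. Soc., 1965.
\bibitem{GG} M. Goldberg and W. R. Green, The $L^p$ boundedness of wave
operators for Schr\"odinger operators with threshold singularities, Adv. Math.
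{\bf 303} (2016), 360--389.
\bibitem{J} A. Jensen, Spectral properties of Schr\"odinger operators and
time-decay of the wave functions. Results in $L^2(\R^m)$, $m\ge5$, Duke Math.
J. {\bf 47} (1980), 57--80.
\bibitem{Ka} T. Kato, Growth properties of solutions of the reduced wave
equation with a variable coefficient, Comm. Pure Appl. Math. {\bf 12} (1959),
403--425.
\bibitem{Ku} S. T. Kuroda, {\it An introduction to scattering theory}, Lecture
Notes Series 51, Aarhus University, 1978.
\bibitem{S} W. Schlag, Intertwining wave operators, Fourier restriction, and
Wiener theorems, arXiv:1802.01982.
\bibitem{Y-d3} K. Yajima, The $W^{k,p}$-continuity of wave operators for
Schr\"odinger operators, J. Math. Soc. Japan {\bf 47} (1995), 551--581.
\bibitem{Y-odd} K. Yajima, The $L^p$ boundedness of wave operators for
Schr\"odinger operators with threshold singularities I. The odd dimensional
case, J. Math. Sci. Univ. Tokyo {\bf 13} (2006), 43--93.
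\bibitem{Y-rem} K. Yajima, Remarks on $L^p$-boundedness of wave operators for
Schr\"odinger operators with threshold singularities, Doc. Math. {\bf 21}
(2016), 391--443.
\end{thebibliography}
\end{document}
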